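\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}[1]{\langle #1\rangle}
\begin{document}
\title{A symmetric vacuum with long-range order is accompanied by the whole
tower of states and by one Goldstone boson for each broken generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the multiplets expected from the breaking of a compact Lie group
$G$ to a subgroup $K$ are present in the exact spectrum of a finite lattice
system whose vacuum is invariant under $G$. Given long-range order, every
irreducible representation occurs at least as often as in the functions on
$G/K$, with energy at most of the order of its Casimir value over the volume
$V$. At a small momentum $k$ it occurs at least as often as in the vector
fields on $G/K$, with energy $O(|k|)$, unless $k$ or $-k$ already carries a
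state of energy $O(1/V)$. A tower of the first kind also exists without
long-range order, provided that the structure factor diverges.
\end{abstract}
\maketitle

Goldstone's theorem is normally derived in a vacuum where some field has a
noninvariant expectation value \cite{gsw}. Shi \cite{shi} argued that this
hypothesis can be dropped without losing the massless bosons or their number.
In a finite volume the hypothesis is indeed unavailable when the ground state
is unique. The substitute proposed in \cite{shi}, a nonzero $\ev{\phi_n(x)^2}$,
does not suffice. With a cutoff this quantity is positive for a free massive
field too, and after a subtraction it depends on what is subtracted.

The established substitute is long-range order. From it Horsch and von der
Linden \cite{hl} obtained one low-lying state. Using a $U(1)$ symmetry, Koma and
Tasaki \cite{kt} and Tasaki \cite{tasaki} obtained one state for each charge
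$|M|\le c\sqrt V$, with energy at most $CM^2/V$. At nonzero momentum, sum rules
bound the lowest branch of the spectrum \cite{sum}. Koma \cite{koma} proved
two-sided linear bounds for wave packets of the Heisenberg antiferromagnet, in a
vacuum selected by an external field. Effective theories and group theory
predict more, namely how often each representation occurs at low energy
\cite{anderson,leutwyler,blp,wsl}. These multiplicities are a standard tool for
identifying order in exact spectra, but as far as we know they have not been
derived from long-range order. Here we prove them, as lower bounds, for every
compact Lie group. Theorem 1 gives the tower of nearly degenerate vacua, and
shows that a tower does not even need long-range order. Theorem 2 gives the
Goldstone multiplets, and Theorem 3 places all of them below an explicit
velocity.

We consider $V$ sites, each with a finite-dimensional Hilbert space. An operator
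is called \emph{extensive} if it is a sum of terms acting on at most $r$ sites
each, and the norms of the terms involving any one site add up to at most $a$,
with $r$ and $a$ independent of $V$. Commutators of extensive operators are
extensive. Since a term of a $(j-1)$-fold commutator acts on at most $jr$ sites,
\begin{equation}
\|[A_j,\dots[A_1,A_0]\dots]\|\le aV(2ra)^j\,j! . \label{nest}
\end{equation}
The Hamiltonian $H$ is extensive up to a constant, chosen so that $H\ge0$ and
$H\Omega=0$ for the normalized vacuum $\Omega$. We write
$\ev{A}=\ev{\Omega,A\Omega}$ and $\|\psi\|_H^2=\ev{\psi,H\psi}$. The Hermitian
operators $\Phi_n=\sum_x\phi_n(x)$, $n=1,\dots,N$, are extensive. They may be
composite, and they need not commute. A compact Lie group $G$ acts orthogonally
on $\R^N$ and unitarily on the Hilbert space $\mathcal H$, with
\begin{equation}
U(g)HU(g)^\dagger=H,\qquad U(g)(p\cdot\Phi)U(g)^\dagger=(gp)\cdot\Phi,\qquad
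U(g)\Omega=\Omega . \label{sym}
\end{equation}
A unique ground state satisfies the last condition once $U$ is multiplied by a
character. Thus no operator has a noninvariant vacuum expectation value.

Order is measured by the structure factor $\Sigma$ and by the probability
measure $\mu$ on $\R^N$ defined through
\begin{equation}
\Sigma=\frac1V\sum_n\ev{\Phi_n^2},\qquad
\int e^{ip\cdot v}\,d\mu(v)=\lim_{V\to\infty}\ev{e^{ip\cdot\Phi/V}} . \label{mu}
\end{equation}
We shall see that the limit exists along a subsequence, to which we restrict
ourselves whenever $\mu$ is used. Since $\Phi/V$ is bounded, $\mu$ has compact
support and the moments converge too. Long-range order, $\lim\Sigma/V>0$,
therefore means that the support of $\mu$ contains some $w\ne0$.

For a vector $w\neq0$, let $K$ be its stabilizer in $G$. Fix an invariant scalar
product on the Lie algebra $\mathfrak g$. The broken generators form the
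orthogonal complement $\mathfrak b$ of the Lie algebra of $K$. For an irreducible
representation $\lambda$ on a space $R_\lambda$, put
\begin{equation}
\kappa_\lambda=1+\text{(quadratic Casimir value)},\qquad
n_\lambda=\dim R_\lambda^K,\qquad
n'_\lambda=\dim(R_\lambda\otimes\mathfrak b)^K ,
\end{equation}
where the superscript denotes the $K$-invariant vectors. By Frobenius
reciprocity, $n_\lambda$ and $n'_\lambda$ are the multiplicities of $\lambda$ in
the functions and in the vector fields on $G/K$. Below, $V$ is large, and $C$ and
$c$ denote positive constants independent of $V$, $\lambda$ and the momentum.

Our trial states will be rapidly varying functions of $\Phi$ applied to the
vacuum, so we first need functions of noncommuting operators, with errors that
do not depend on $\lambda$. That macroscopic observables are close to commuting
ones is known from Ogata \cite{ogata}. We also have to keep the symmetry exact
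and to control the energy to order $1/V$. For this we combine the joint
measurement of Arthurs and Kelly \cite{ak} with the IMS localization formula
\cite{ims}.

Let $X=\Phi/\sqrt V$ and $u(p)=e^{-ip\cdot X}$. Take a smooth real radial function
$\gamma$ supported in $|p|\le1$, with $\int\gamma^2=1$. Define an isometry $J$
from $\mathcal H$ to $L^2(\R^N;\mathcal H)$, and an operator $\hat F$ for each
polynomially bounded function $F$ on $\R^N$, by
\begin{equation}
(J\psi)(p)=\gamma(p)u(p)\psi,\qquad \hat F=J^\dagger F(y)J,\qquad y=i\nabla_p .
\end{equation}
This makes sense because $J\psi$ is a Schwartz function of $y$. If $F$ takes
values in $\mathbb C^D$, then $\hat F$ maps $\mathcal H$ to
$\mathcal H\otimes\mathbb C^D$. By (\ref{sym}),
$U(g)\hat FU(g)^\dagger=\widehat{F\circ g^{-1}}$. We claim that if $F$ and $F'$
have Lipschitz constant at most $\ell$, and $A$ is extensive, then
\begin{gather}
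\|y_nJ-JX_n\|\le C, \label{L1}\\
\|[A,\hat F]\|\le C\ell\sqrt V, \label{L2}\\
\|\hat F^\dagger\hat F'-\widehat{F^\dagger F'}\|\le C\ell^2, \label{L3}\\
\hat F^\dagger H\hat F\le\widehat{|F|^2}\,H+H\,\widehat{|F|^2}+C\ell^2 , \label{L4}
\end{gather}
with $C$ depending only on $r$, $a$ and $N$, and not on $D$.

To prove this, expand $u(p)Au(p)^{-1}$ in nested commutators. For complex $p$
with $|p|\le3$, the $j$th term has norm at most $aV(C/\sqrt V)^j$ by
(\ref{nest}). Writing $A(p)=u(p)Au(p)^{-1}$, we get
\begin{equation}
\|A(p)-A\|\le C\sqrt V,\qquad \|H(p)-H+i[p\cdot X,H]\|\le C . \label{series}
\end{equation}
Cauchy's estimates give the same bounds for derivatives of any fixed order at
real $|p|\le2$. Call an operator-valued function $T(p)$ \emph{regular} if it is
smooth, vanishes for $|p|\ge2$, and is bounded by $C$ together with its
derivatives up to order $N+3$. In the variable $y$ it acts by convolution with a
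kernel obeying $\|\check T(z)\|\le C(1+|z|)^{-N-3}$. Each commutator with $F$
multiplies this kernel by $F(y)-F(y')$, so Young's inequality gives
\begin{equation}
\|[F,T]\|\le C\ell,\qquad \Big\|\sum_i[F_i,[T,F_i]]\Big\|\le C\ell^2 .
\label{young}
\end{equation}
Let $0\le\chi\le1$ be smooth, equal to $1$ for $|p|\le1$ and to $0$ for $|p|\ge2$.

The bound (\ref{L1}) follows from (\ref{series}) and
$i\partial_nu(p)=u(p)\int_0^1X_n(-tp)\,dt$. For (\ref{L2}), we use $JA=A(p)J$,
$AJ^\dagger=J^\dagger A(p)$ and $\chi J=J$. They give
$[A,\hat F]=J^\dagger[\chi(A(p)-A),F]J$, and $\chi(A(p)-A)/\sqrt V$ is regular.

For (\ref{L3}), write the projection $\Pi=JJ^\dagger$ as
\begin{equation}
(\Pi\Psi)(p)=\int_{|\zeta|\le2}T_\zeta(p)\Psi(p+\zeta)\,d\zeta,\qquad
T_\zeta(p)=\gamma(p)\gamma(p+\zeta)\,u(p)u(p+\zeta)^{-1}.
\end{equation}
The operator $Z(t)=u(tp)u(tp+t\zeta)^{-1}$ solves $\dot Z=i\,\zeta\cdot X(tp)\,Z$.
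For complex $|p|\le3$, the operator $\zeta\cdot X(tp)$ differs by at most $C$ from
the Hermitian operator $\zeta\cdot X$. Hence $\|Z(1)\|\le e^C$, and $T_\zeta$ is
regular by Cauchy's estimates. Shifts of $p$ commute with $F(y)$, so
$\|[F,\Pi]\|\le C\ell$. Now (\ref{L3}) follows from
$\widehat{F^\dagger F'}-\hat F^\dagger\hat F'=J^\dagger F^\dagger(1-\Pi)F'J$ and
$(1-\Pi)FJ=[F,\Pi]J$.

For (\ref{L4}), note that $H(p)\ge0$ and $H(p)J=JH$. Therefore $H(p)$ commutes
with $\Pi$, and $JHJ^\dagger\le H(p)$. By Taylor's formula and (\ref{nest}),
there is a constant $b$ such that, for all real $p$,
\begin{equation}
H(p)\le H_2(p)\equiv H-i[p\cdot X,H]+b|p|^2 .
\end{equation}
Put $\tilde H=H_2+T$, where $T=\chi\,(H(p)-H_2(p))$ is regular by
(\ref{series}). Then $\tilde H\ge H(p)\ge JHJ^\dagger$ and $\tilde HJ=JH$. The
terms of $H_2$ with large norm are at most linear in $p$, so they drop out of a
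double commutator with functions of $y$. For real $F$ we thus have, as quadratic
forms on Schwartz functions,
\begin{equation}
\sum_iF_i\tilde HF_i=\tfrac12\big(|F|^2\tilde H+\tilde H|F|^2\big)
+b\sum_i|\nabla F_i|^2+\tfrac12\sum_i[F_i,[T,F_i]] .
\end{equation}
Placing this between $J^\dagger$ and $J$ gives (\ref{L4}) with an extra factor
$\frac12$ on the right. Splitting a complex $F$ into real and imaginary parts
costs a factor $2$. This proves (\ref{L1})--(\ref{L4}).

The formula $\int F\,d\nu=\ev{\hat F}$ defines a probability measure $\nu$. Let
$\mu_V$ be its image under $v=y/\sqrt V$. By (\ref{L1}), the $\mu_V$ have bounded
second moments, so a subsequence converges weakly. Duhamel's formula and
(\ref{L1}) give $\|e^{ip\cdot y/\sqrt V}J-Je^{ip\cdot\Phi/V}\|\le C|p|/\sqrt V$.
Hence the limit in (\ref{mu}) exists along a subsequence, and $\mu_V\to\mu$
weakly whenever it exists.

We can now construct the tower. Fix $w\neq0$. The orbit $Gw$ is a compact
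submanifold. For small $\delta$, every $v$ within distance $\delta$ of it has a
unique nearest point $g_vw$ on it, which depends smoothly on $v$. Here $g_v$ is
defined modulo $K$. We also take $\delta$ so small that
\begin{equation}
\xi v\cdot\xi w\ge\tfrac12|\xi w|^2\qquad
\text{for }\xi\in\mathfrak b,\ |v-w|\le\delta . \label{delta}
\end{equation}
Let $\vartheta(v)=\frac\pi2\min\{1,\operatorname{dist}(v,Gw)/\delta\}$ and
$\eta=\cos\vartheta$. For a unit vector $e\in R_\lambda^K$ put
\begin{equation}
f(v)=\eta(v)\,\lambda(g_v)e . \label{f}
\end{equation}
Then $f(gv)=\lambda(g)f(v)$ and $|f|=\eta$. A unit tangent vector of the orbit at
$gw$ is $g\xi w$ with $\xi\in\mathfrak b$ and $|\xi|\le C$, and
$\|\lambda(\xi)\|\le|\xi|\sqrt{\kappa_\lambda}$. So $f$ has Lipschitz constant at
most $C\sqrt{\kappa_\lambda}$. With $F(y)=f(y/\sqrt V)$ and $\Psi=\hat F\Omega$,
the bounds (\ref{L3}) and (\ref{L4}) give
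\begin{equation}
\|\Psi\|^2\ge\int\eta^2d\mu_V-C\kappa_\lambda/V,\qquad
\|\Psi\|_H^2\le C\kappa_\lambda/V .
\end{equation}
If $w$ lies in the support of $\mu$, the integral has a positive limit. The
vector $\Psi$ is linear in $e$, and it lies in the $G$-invariant subspace of
$\mathcal H\otimes R_\lambda$. The eigenvalues of $H$ on this subspace are the
energies of the multiplets of the conjugate type $\bar\lambda$, each multiplet
counted once. Conjugation does not change $\kappa_\lambda$, $n_\lambda$ or
$n'_\lambda$. The min--max principle now gives part (a) below.

Without long-range order we use (\ref{f}) differently. Choose finitely many unit
vectors $w$ whose sets $\{\eta>\frac12\}$ cover the unit sphere. For large
$\Sigma$, (\ref{L1}) gives $\int|y|^2d\nu\ge\Sigma/4$. So one of these $w$ has
$\int|y|^2\eta(y/|y|)^2d\nu\ge c\Sigma$. The function $F(y)=|y|f(y/|y|)$ has
Lipschitz constant at most $C\sqrt{\kappa_\lambda}$, whence
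$\|\Psi\|^2\ge c\Sigma-C\kappa_\lambda$ and $\|\Psi\|_H^2\le C\kappa_\lambda$.
Since $\Sigma\le CV$, a large $\Sigma$ also makes $V$ large. We have proved the
following.

\medskip\noindent\textbf{Theorem 1.} \emph{(a) Let $w\ne0$ lie in the support of
$\mu$. For every $\lambda$ with $\kappa_\lambda\le cV$, there are at least
$n_\lambda$ orthogonal multiplets of eigenstates of type $\lambda$ with energy at
most $C\kappa_\lambda/V$.}

\emph{(b) With no assumption on $\mu$, each system has a unit vector $w$ with the
following property. For every $\lambda$ with $\kappa_\lambda\le c\Sigma$, there
are at least $n_\lambda$ such multiplets with energy at most
$C\kappa_\lambda/\Sigma$. Here $C$ and $c$ depend only on $r$, $a$, the group and
its action on $\R^N$.}
\medskip

No geometry or translation invariance was used. Moreover $U$ entered only through
(\ref{sym}), so it may represent any larger group that acts on $\Phi$ through $G$,
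for instance one containing lattice symmetries. The number $n_\lambda$ is the
average of the character of $\lambda$ over $K$, which is the character--stabilizer
formula of \cite{wsl}.

We turn to the Goldstone bosons. Let the sites form a $d$-dimensional periodic
cubic lattice, and let $H=\sum_xh_x$. The operators $h_x$ and $\phi(x)$ are
uniformly bounded and supported within a fixed distance of $x$. Each $h_x$ is
invariant, and each $\phi(x)$ transforms like $\Phi$. The group acts site by site,
with bounded charge densities $q_x(\xi)$ and charges $Q(\xi)=\sum_xq_x(\xi)$, so
that $[Q(\xi),p\cdot\phi(x)]=i(\xi p)\cdot\phi(x)$. All these are periodic under a
fixed sublattice of translations, which allows staggered order. The vacuum is an
eigenvector of these translations, and momenta are measured from it. Fix $w\ne0$
in the support of $\mu$.

For an allowed momentum with $0<|k|\le1$, let $q_k=V^{-1/2}\sum_xe^{ikx}q_x$, and
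define $\phi_k$ likewise. For $(\xi,p)$ in the real space
$E=\mathfrak g\oplus\R^N$ put
\begin{equation}
B(\xi,p)=|k|^{-1/2}q_k(\xi)+i|k|^{1/2}\,p\cdot\phi_k,\qquad
s(k)=\sum_\alpha\big(\|B_\alpha\Omega\|^2+\|B_\alpha^\dagger\Omega\|^2\big),
\end{equation}
where $\alpha$ runs over an orthonormal basis of $\mathfrak g$ and one of $\R^N$.
Thus $s(k)$ is a weighted sum of two structure factors. We need two facts about
$B$. The first is
\begin{equation}
\|B_\alpha\Omega\|_H^2+\|B_\alpha^\dagger\Omega\|_H^2
=\ev{[B_\alpha^\dagger,[H,B_\alpha]]}\le C|k| . \label{fsum}
\end{equation}
For the field components this follows from (\ref{nest}). For the charge
components, $Q(\xi)$ commutes with $h_x$ and with every $q_z(\xi)$. In the term
containing $h_x$ we may therefore replace $e^{\pm ikz}$ by
$e^{\pm ikz}-e^{\pm ikx}$, and gain a factor $|k|^2$. The second fact is
\begin{equation}
[B_\alpha^\dagger,B_\beta]\,\Omega=\sigma_{\alpha\beta}(\Phi/V)\,\Omega+O(|k|),
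\label{ccr}
\end{equation}
where $\sigma(v)$ is the symmetric form on $E$ whose value on $(\xi,p)$ and
$(\xi',p')$ is $\xi v\cdot p'+\xi'v\cdot p$. Indeed,
$[q_{\mp k}(\xi),p\cdot\phi_{\pm k}]=i(\xi p)\cdot\Phi/V+O(|k|)$, and the
commutator of two fields is bounded. The remaining commutator
$[q_{-k}(\xi),q_k(\xi')]=[Q(\xi),Q(\xi')]/V$ annihilates $\Omega$.

Fix $t>0$, and embed $\mathfrak b$ in $E$ by $\iota\xi=(\xi,t\,\xi w)$. This map
commutes with $K$. For $e\in(R_\lambda\otimes\mathfrak b)^K$ with $|\iota e|=1$,
put
\begin{equation}
f(v)=\eta(v)\,(\lambda(g_v)\otimes g_v)\,\iota e,\qquad F(y)=f(y/\sqrt V),\qquad
\Psi=\sum_\alpha\hat F_\alpha B_\alpha\Omega . \label{trial}
\end{equation}
The components $F_\alpha$ take values in $R_\lambda$. The vector $\Psi$ is linear
in $e$, is $G$-invariant in $\mathcal H\otimes R_\lambda$, and has momentum $k$.
As a function of $y$, the pair $(F,\sin\vartheta)$ has modulus one and a Lipschitz
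constant with $\ell^2\le C\kappa_\lambda/V$. So (\ref{L4}) gives
$\hat F_\alpha^\dagger H\hat F_\alpha\le2H+C\ell^2$, and by (\ref{fsum}),
\begin{equation}
\|\Psi\|_H^2\le C\big(|k|+\kappa_\lambda s(k)/V\big). \label{energy}
\end{equation}

It remains to bound the norm from below. Let
$M_{\alpha\beta}=F_\alpha^\dagger F_\beta$. The unitary $\lambda(g_v)$ cancels in
this product, so $M$ has Lipschitz constant at most $C/\sqrt V$ for all $\lambda$.
By (\ref{L3}), $\|\Psi\|^2$ differs from
$\sum\ev{B_\alpha^\dagger\hat M_{\alpha\beta}B_\beta}$ by at most $C\ell^2s(k)$. We
subtract $\sum\ev{B_\beta\hat M_{\alpha\beta}B_\alpha^\dagger}$, which is
nonnegative because the transpose of $M$ is a nonnegative matrix. Then we use
\begin{equation}
B^\dagger MW-WMB^\dagger=M[B^\dagger,W]+[B^\dagger,M]W+[M,W]B^\dagger \label{id}
\end{equation}
with $B=B_\alpha$, $M=\hat M_{\alpha\beta}$ and $W=B_\beta$. By (\ref{L2}), the
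last two commutators have norm at most $C(V|k|)^{-1/2}$. The first term is
evaluated by (\ref{ccr}) and (\ref{L1}). The result is
\begin{equation}
\|\Psi\|^2\ge\int f^\dagger\sigma f\,d\mu_V
-C\left(|k|+\frac1{\sqrt V}+\frac{\kappa_\lambda s(k)}V
+\sqrt{\frac{s(k)}{V|k|}}\right). \label{norm}
\end{equation}
The form $\sigma(v)$ takes the value $2t\,\xi v\cdot\xi w$ on $\iota\xi$. By
covariance and (\ref{delta}) we have $f^\dagger\sigma f\ge c\eta^2$, so the
integral is bounded below by a positive constant. If the bracket in (\ref{norm})
is small, the min--max principle applies. If instead $s(k)>cV|k|$, then by
(\ref{fsum}) one of the vectors $B_\alpha\Omega$, $B_\alpha^\dagger\Omega$ has mean
energy at most $C/V$. This proves our version of Goldstone's theorem.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $w\neq0$ lie in the support of
$\mu$, and let $0<|k|\le c$. If $s(k)\le cV|k|$, then for every $\lambda$ with
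$\kappa_\lambda s(k)\le cV$ there are at least $n'_\lambda$ orthogonal multiplets
of eigenstates of type $\lambda$ and momentum $k$ with energy at most
$C(|k|+\kappa_\lambda s(k)/V)$. If $s(k)>cV|k|$, there is an eigenstate of momentum
$k$ or $-k$ with energy at most $C/V$.}
\medskip

The second alternative is rare. Parseval's identity gives
$\sum_{\epsilon\le|k|\le1}s(k)/|k|\le CV/\epsilon^2$. Thus, with no assumption on
$s$, all but $C\kappa_\lambda/\epsilon^2$ of the momenta with
$\epsilon\le|k|\le c$ carry $n'_\lambda$ multiplets below $C|k|$. Note also that
the vectors (\ref{trial}) contain a single factor $q_k$ or $\phi_k$, and that at
least half of their weight lies below twice the stated energy. In this sense the
theorem counts one-boson states.

The coefficient of $|k|$ can be made explicit. Suppose that there is a unitary
inversion which commutes with $H$, has $\Omega$ as an eigenvector, and maps $q_x$
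and $\phi(x)$ to $q_{-x}$ and $\phi(-x)$. Let $\rho,\tau>0$ be constants such that,
for real $\xi$ and $p$,
\begin{equation}
\|[q_{-k}(\xi),[H,q_k(\xi)]]\|\le\rho|k|^2|\xi|^2,\qquad
\|[p\cdot\phi_{-k},[H,p\cdot\phi_k]]\|\le\tau|p|^2 . \label{rho}
\end{equation}
Let $w_*$ be the minimum of $|\xi w|$ over unit vectors $\xi\in\mathfrak b$. We
fix $\lambda$, and let $V\to\infty$ and $k\to0$ with $1+s(k)=o(V|k|)$.

Call an extensive operator divided by $V$ a \emph{density}. For a Hermitian
density $m$, the function $\|e^{izm}\psi\|_H^2$ of real $z$ is nonnegative, and
its second derivative is at most $C\|\psi\|^2/V$ in modulus. Its square root
therefore has slope at most $C\|\psi\|/\sqrt V$. Since $m$ is bounded, it is the
integral of $e^{izm}$ against a fixed Schwartz function. Hence
\begin{equation}
|\ev{\psi,[H,m]\psi}|\le CV^{-1/2}\|\psi\|_H\|\psi\|,\qquad
\|m\psi\|_H\le C\big(\|\psi\|_H+V^{-1/2}\|\psi\|\big), \label{dens}
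\end{equation}
and both bounds extend to non-Hermitian densities. Consider the linear space of
sequences of vectors with $\|\psi\|_H^2=O(|k|)$ and $\|\psi\|^2=o(V|k|)$. It
contains $B_\alpha\Omega$ and $B_\alpha^\dagger\Omega$, and densities map it to
itself. By (\ref{dens}) and polarization, moving a polynomial in densities through
$H$ between two such vectors costs $o(|k|)$.

Now replace $\hat F$ in (\ref{trial}) by $P(\Phi/V)$, where $P$ is a fixed
polynomial with the same covariance as $f$, and the factors are symmetrically
ordered. Put $M_{\alpha\beta}=P_\alpha^\dagger P_\beta$. Reordering densities
produces a factor $1/V$. The argument for (\ref{norm}) therefore gives
\begin{equation}
\liminf\|\Psi\|^2\ge\int P^\dagger\sigma P\,d\mu . \label{norm2}
\end{equation}
To $\|\Psi\|_H^2$ we add the nonnegative quantity
$\sum_i\|\sum_\alpha P_{i\alpha}^\dagger B_\alpha^\dagger\Omega\|_H^2$, where $i$
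labels a basis of $R_\lambda$. After moving polynomials through $H$, the total is,
up to $o(|k|)$, the expectation of the left side of (\ref{id}) with
$W=[H,B_\beta]$, summed over $\alpha$ and $\beta$.

The last two terms of (\ref{id}) contribute $o(|k|)$. For the first of them,
$[M^\dagger,B]$ is $(V|k|)^{-1/2}$ times a polynomial in densities, so
$\|[M^\dagger,B]\Omega\|_H=o(|k|^{1/2})$ by (\ref{dens}). For the second, charge
conservation makes $W$ equal to $(|k|/V)^{1/2}$ times an extensive operator, so
the term is at most $C(|k|s(k)/V)^{1/2}$. Thus
\begin{equation}
\|\Psi\|_H^2\le\sum_{\alpha\beta}
\ev{M_{\alpha\beta}[B_\alpha^\dagger,[H,B_\beta]]}+o(|k|). \label{double}
\end{equation}

By inversion symmetry we may replace each double commutator by its part even in
$k$, which we call $|k|\mathcal D_{\alpha\beta}$. This turns the phases
$e^{ik(z'-z)}$ into cosines, equal to $1+O(|k|^2)$. Note that
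$\ev{M_{\alpha\beta}[H,m]}=O(1/V)$ for every density $m$, by (\ref{dens}). In the
blocks mixing charges and fields, $\mathcal D_{\alpha\beta}$ has the form
$[H,m]/|k|+O(|k|)$, so these blocks do not contribute in the limit. In the two
diagonal blocks, $\mathcal D_{\alpha\beta}$ is a Hermitian density, and
$\mathcal D_{\alpha\beta}-\mathcal D_{\beta\alpha}$ has the form $[H,m]$ by the
Jacobi identity.

Along a subsequence, $\ev{P'(\Phi/V)\mathcal D_{\alpha\beta}}$ converges for every
polynomial $P'$. By the Schwarz inequality the limit is
$\int P'D_{\alpha\beta}\,d\mu$ with $D_{\alpha\beta}\in L^2(\mu)$. Since densities
commute in the limit, the two diagonal blocks of $D(v)$ are real and symmetric. By
(\ref{rho}) they are bounded above by $\rho$ and $\tau$ almost everywhere. If
$P^{(q)}$ and $P^{(\phi)}$ are the parts of $P$ along $\mathfrak g$ and $\R^N$, we
obtain
\begin{equation}
\limsup\frac{\|\Psi\|_H^2}{|k|}\le
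\int\big(\rho|P^{(q)}|^2+\tau|P^{(\phi)}|^2\big)\,d\mu . \label{energy2}
\end{equation}
Finally, for a basis of vectors $e$, approximate the functions $f$ of
(\ref{trial}) by polynomials, uniformly on the support of $\mu$. Averaging over $G$
makes the polynomials covariant. As the approximation improves and then
$\delta\to0$, the ratio of the right sides of (\ref{energy2}) and (\ref{norm2}) is
bounded, uniformly in $e$, by
\[
\max_{0\ne\xi\in\mathfrak b}\frac{\rho|\xi|^2+\tau t^2|\xi w|^2}{2t|\xi w|^2}
=\frac{\rho/w_*^2+\tau t^2}{2t}.
\]
Choosing $t=\sqrt{\rho/\tau}/w_*$, we arrive at the following.

\medskip\noindent\textbf{Theorem 3.} \emph{In the setting of Theorem 2, assume
inversion symmetry and (\ref{rho}). Let $V\to\infty$ and $k\to0$ with
$1+s(k)=o(V|k|)$. For each fixed $\lambda$, the lowest $n'_\lambda$ multiplets of
type $\lambda$ and momentum $k$ have energy at most
$\big(\sqrt{\rho\tau}/w_*+o(1)\big)|k|$.}
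\medskip

The velocity has the form familiar from sum-rule bounds on the lowest branch
\cite{sum}. What is new is that all $n'_\lambda$ multiplets lie below it.

The example of \cite{shi} is an $O(N)$ vector, for which $K=O(N-1)$ whatever $w$
is. The tower consists of the traceless symmetric tensors, once each, and
$\mathfrak b$ supplies $N-1$ bosons. For the lattice $\phi^4$ model the fields are
unbounded, but they commute, and the analogue of Theorem 1(b) is elementary. Take
$F=|\Phi|f(\Phi/|\Phi|)$, with $f$ the unit vector formed from the real spherical
harmonics of degree $l$. Then $\|F\Omega\|_H^2=\frac V2\ev{|\nabla F|^2}$ and
$\|F\Omega\|^2=V\Sigma$, so the lowest tensor of rank $l$ has energy at most
$[1+l(l+N-2)]/(2\Sigma)$. The quadratic quantity that controls the spectrum is thus
the two-point function summed over all separations.

A case where all our hypotheses are known to hold is the Heisenberg
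antiferromagnet $\sum_{\langle xz\rangle}\mathbf S_x\cdot\mathbf S_z$ of spin $S$
on an even torus. Here $\phi(x)=e^{i\boldsymbol\pi x}\mathbf S_x$ with
$\boldsymbol\pi=(\pi,\dots,\pi)$. The ground state is a unique singlet \cite{lm}.
It has long-range order for $d\ge3$, and for $d=2$ with $S\ge1$, and it obeys the
infrared bound \cite{ir}
\begin{equation}
\ev{S^3_{-k}S^3_k}\le C_dS\sqrt{\mathcal E_k/\mathcal E_{k+\boldsymbol\pi}}
\quad(k\ne\boldsymbol\pi),\qquad \mathcal E_k=\sum_i(1-\cos k_i). \label{irb}
\end{equation}
Hence $s(k)\le C$. Theorem 2 then applies at every small $k\ne0$, down to the
smallest allowed momentum. For each integer total spin $1\le j\le c\sqrt V$ it
gives two multiplets with momentum $k$ modulo $\boldsymbol\pi$ and energy at most
$C(|k|+j^2/V)$. Furthermore,
\[
[S^3_{-k},[H,S^3_k]]=-\frac1V\sum_{\langle xz\rangle}|e^{ikx}-e^{ikz}|^2
\,(S^1_xS^1_z+S^2_xS^2_z),
\]
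so we may take $\rho=S(S+1)$ and $\tau=4d\rho$. For fixed $j$, Theorem 3 puts both
multiplets below the velocity $2\sqrt d\,S(S+1)/|w|$. Summing (\ref{irb}) over $k$
shows that the longest $w$ has $|w|^2\ge S(S+1)-O(S)$. At large $S$ the bound
therefore agrees to leading order with the spin-wave velocity $2\sqrt d\,S$.

Multiplicities in the tower itself appear for noncollinear order. Let $G=SU(2)$,
and let $w$ be a pair of nonparallel vectors, so that $K=\{\pm1\}$. For each
integer $j\le c\sqrt V$, Theorem 1 gives the $2j+1$ multiplets predicted in
\cite{blp}, where \cite{kt,tasaki} give one state per charge. The number in
Theorem 2 is $3(2j+1)$. Neither the multiplicity nor the order of the energy in
Theorem 1(a) can be improved in general. To see this, divide $V$ spins $\frac12$
into three equal sets, with $V$ a multiple of $6$, and take the Lieb--Mattis type
Hamiltonian
$(\mathbf S_A\cdot\mathbf S_B+\mathbf S_B\cdot\mathbf S_C
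+\mathbf S_C\cdot\mathbf S_A)/V$ and $\Phi=(\mathbf S_A,\mathbf S_B)$. The ground
state is a unique singlet, and $\mu$ is carried by pairs of vectors at
$120^\circ$. Lowering the spin of one set from its maximum costs at least
$\frac16$. Below that energy the spectrum consists of exactly $2j+1$ multiplets at
each level $j(j+1)/(2V)$.

In general terms, the measure $\mu$ takes over the role of the vacuum expectation
value. It is invariant under $G$, yet the stabilizers of the points in its support
identify the unbroken group. The symmetry of the vacuum even helps with the count.
It removes the commutator of two charges from (\ref{ccr}), and this is the term
which pairs two generators into a single boson in a ferromagnet \cite{wm}.
Ferromagnets, whose ground states form a large multiplet, lie outside our
hypotheses. Our energy bounds are upper bounds, and they do not exclude further
low-lying states.

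We have treated global symmetries of lattice systems. We make no claim about
continuum limits, or about the gauge boson masses also discussed in \cite{shi}.

\end{document}
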